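# A rapid P-point without Q-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is consistent with ZFC that there is a rapid ultrafilter, even a rapid P-point, while there are no Q-points. This answers a question from the Hart–van Mill list of problems on $\beta\mathbb N$. The number of near-coherence classes in the model can be any prescribed finite number $\ge2$.

## 1. Introduction

Filters are on $\omega$, are proper, and contain the cofinite sets. We identify $k$ with $\{0,\dots,k-1\}$. An ultrafilter $\mathcal U$ is

* *rapid* if for every $f\in\omega^\omega$ some $A\in\mathcal U$ has $|A\cap f(n)|\le n$ for all $n$;
* a *Q-point* if for every $f\in\omega^\omega$ some $A\in\mathcal U$ has $f(a)<b$ for all $a<b$ in $A$.

A *P-filter* contains a pseudo-intersection of each of its countable subfamilies. A *P-point* is an ultrafilter that is a P-filter, and a *selective* ultrafilter is a P-point that is a Q-point. Two ultrafilters are *nearly coherent* if they have the same image under some finite-to-one map. This is an equivalence relation [2].

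**Previous results.** Every Q-point is rapid, and a rapid ultrafilter need not be a Q-point [5, 13]. Miller [13] showed that Laver's model has no Q-points, and the same holds in the Mathias model and the Miller model [4]. These models have no rapid ultrafilters either. Hart and van Mill [8] ask:

> Is there a model in which there is a rapid ultrafilter but in which there is no Q-point?

The closest results produce few Q-points. Mildenberger [12] obtained exactly two and exactly three near-coherence classes. Her models have one and two Q-points, respectively, up to isomorphism. Halbeisen, Horvath and Shelah [6] obtained a unique Q-point with infinitely many classes, and Halbeisen, Horvath and Özalp [7] obtained exactly $n$ Q-points for each $n\ge1$. All these models contain selective ultrafilters.

**Theorem A.** *Let $k,l\ge0$ with $k+l\ge1$. If ZFC is consistent, then it is consistent that $\mathfrak d=\mathfrak c=\aleph_2$ and there are exactly $k+l+1$ near-coherence classes, of which*

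1. *$k$ contain a selective ultrafilter;*
2. *$l$ contain a rapid P-point and no Q-point;*
3. *one contains no rapid ultrafilter.*

*In particular, for $k=0$ there is a rapid P-point and there are no Q-points.*

Theorem A also realizes every finite number $\ge2$ of classes, as asked by Banakh and Blass [1, Question 31]. That consequence was announced in the preprint [11], while the published paper [12] proves the cases two and three. Our proof is independent of both.

**Method.** Krautzberger [9] keeps a union ultrafilter from being ordered by requiring each of its members to contain arbitrarily large complete subgraphs of a *meshing graph*. The requirement is partition regular and has finite witnesses. In Section 2 we borrow the term for a different graph and impose a similar requirement at cofinally many scales, which excludes Q-points from an entire near-coherence class.

Because the witnesses are finite, they survive any extension of the ultrafilter in which every new member can be forced to contain arbitrary finite parts of an old member. We build this promise into the forcing conditions. At successor steps we add it to Miller forcing. At limits of countable cofinality we add it to the inverse limit, so the iteration is not the usual countable support iteration. The general plan of preserving one P-point while extending other ultrafilters comes from [3, 12].

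## 2. Meshed ultrafilters

Call $g\in\omega^\omega$ *growing* if it is nondecreasing and $g(x)\ge x$. Sets $A,B$ are *$g$-apart* if $g(\min\{a,b\})<\max\{a,b\}$ for all $a\in A$, $b\in B$. The following is standard.

**Lemma 2.1.** *Ultrafilters $\mathcal U,\mathcal R$ are not nearly coherent iff for every $g$ there are $g$-apart sets $A\in\mathcal U$, $B\in\mathcal R$.*

*Proof.* If $f(\mathcal U)=f(\mathcal R)$ with $f$ finite-to-one, no such sets exist for $g(x)=\max f^{-1}\{f(x)\}$. Conversely, suppose they are not nearly coherent, and let $g$ be growing. Take $0=n_0<n_1<\cdots$ with $n_{j+1}>g(n_j)$, and let $f=j$ on $[n_j,n_{j+1})$. Choose $A,B$ with disjoint images under both $\lfloor f/2\rfloor$ and $\lceil f/2\rceil$. They are $g$-apart. ∎

The *meshing graph at scale $(g,h)$* joins $a<b$ when $g(a)<b\le h(a)$. Call $\mathcal U$ *meshed* if for every $g$ there is $h$ such that every member of $\mathcal U$ contains an edge of this graph.

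**Lemma 2.2.** *A meshed ultrafilter $\mathcal U$ is not nearly coherent with a Q-point.*

*Proof.* Suppose $f(\mathcal U)=f(\mathcal R)$ with $f$ finite-to-one. Take a growing $g$ with $g(x)\ge\max f^{-1}\{f(x)\}$, and a growing $h$ witnessing meshedness for $g$. Given $X\in\mathcal R$, the set $f^{-1}[f[X]]\in\mathcal U$ contains $a,b$ with $g(a)<b\le h(a)$. Pick $x,y\in X$ with $f(x)=f(a)$ and $f(y)=f(b)$. Then $x\ne y$, $y\le ghg(x)$ and $x\le ghg(y)$. So $g\circ h\circ g$ shows that $\mathcal R$ is not a Q-point. ∎

P-points with no selective ultrafilter below them were constructed by Pitt and by Mathias. We need rapid ones, and construct them using finite witnesses that resemble those of [9].

**Proposition 2.3 (CH).** *For all finite $k,l$ there are $k$ selective ultrafilters and $l$ rapid meshed P-points, no two of them nearly coherent.*

*Proof.* A *witness system* is a sequence $S=(S_n)_{n<\omega}$ such that:

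* each $S_n$ is a family of nonempty finite sets, of bounded size and with arbitrarily large minima;
* whenever a member of $S_{n+1}$ is split into two possibly empty pieces, one piece contains a member of $S_n$.

For example, each $S_n$ may consist of all singletons. A set is *$S$-large* if, for each $n$, it contains members of $S_n$ with arbitrarily large minima. Largeness is partition regular and invariant under finite changes. Write $S'\le S$ if for every $n$ there is $n'$ such that each member of $S'_{n'}$ contains a member of $S_n$. Then $S'$-large sets are $S$-large. We use three operations.

(i) If $X$ is $S$-large, keeping only the subsets of $X$ gives a system $S{\restriction}X\le S$.

(ii) A sequence $S^0\ge S^1\ge\cdots$ has a lower bound. Put $S_n=S^n_{k_n}$, where $k_{n+1}$ is so large that each member of $S^{n+1}_{k_{n+1}-1}$ contains members of $S^n_{k_n}$ and of $S^0_n,\dots,S^n_n$.

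(iii) Given $S$ and a growing $g$, there are $S'\le S$ and $h$ such that every $S'$-large set contains arbitrarily large complete subgraphs at scale $(g,h)$. Choose finite sets $E_0<E_1<\cdots$, where $E_j$ is a union of $2^j$ pairwise $g$-apart members of $S_j$. Let $h=\max E_j$ on $E_j$. Let $S'_n$ consist of those unions of $2^n$ pairwise $g$-apart members of $S_n$ that lie in a single $E_j$. The partition requirement follows by the pigeonhole principle. Taking one point from each of the $2^n$ members gives a complete subgraph.

List the growing functions as $g_\xi$ and the subsets of $\omega$ as $Y_\xi$, for $\xi<\omega_1$. For each meshed ultrafilter we build decreasing systems $S^\xi$ and $\subseteq^*$-decreasing sets $X_\xi$, with all witnesses in $S^\xi$ contained in $X_\xi$.

At stage $\xi$, take a lower bound of the earlier systems and apply (iii) with $g_\xi$, obtaining $S$. Let $Y$ be an $S$-large set among $Y_\xi$ and its complement. No $\omega\setminus X_\eta$ with $\eta<\xi$ is $S$-large, so the intersection of $Y$ with finitely many $X_\eta$ is $S$-large. List the earlier $X_\eta$ in type at most $\omega$, and choose $w_n\in S_n$ inside $Y$ and the first $n$ of them. The sizes of the $w_n$ are bounded in advance. By choosing them far enough out, we make $X_\xi=\bigcup_nw_n$ satisfy $|X_\xi\cap g_\xi(j)|\le j$ for all $j$. Put $S^\xi=S{\restriction}X_\xi$.

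The $X_\xi$ generate a rapid P-point. Its members are $S^\xi$-large for every $\xi$, so it is meshed.

For each selective ultrafilter, choose instead a pseudo-intersection $X_\xi$ of its earlier sets that decides $Y_\xi$ and has $g_\xi(a)<b$ for $a<b$ in $X_\xi$. At stage $\xi$, pick the points and finite pieces for the different ultrafilters in rotation, far enough out that their sets $X_\xi$ are pairwise $g_\xi$-apart. Lemma 2.1 finishes the proof. ∎

## 3. Reduction to an extension theorem

For $f,g\in\omega^\omega$ put
$$\tau(f,g)=\{z:\ \text{for all }x\le z,\ f(x)\le g(x)\text{ or }f(x)<z\}.$$
This set increases with $g$, it is cofinite if $f\le^*g$, and $\tau(f,g)\cap\tau(g,h)\subseteq\tau(f,h)$.

Let $\mathcal U$ be an ultrafilter of $V$ and $\mathcal U'\supseteq\mathcal U$ an ultrafilter of an extension $V'$. We say that $\mathcal U'$

* is *tame* if for every $f\in V'$ there is $g\in V$ with $\tau(f,g)\in\mathcal U'$;
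* *keeps finite witnesses* if, whenever $\mathcal S\in V$ is a family of finite sets and every member of $\mathcal U$ contains a member of $\mathcal S$, so does every member of $\mathcal U'$.

**Lemma 3.1.** *Let $\mathcal U'$ be tame.*

1. *If $\mathcal U$ is rapid, or a Q-point, then so is $\mathcal U'$.*
2. *If $\mathcal R$ is an ultrafilter of $V$ not nearly coherent with $\mathcal U$ in $V$, then no ultrafilter extending $\mathcal R$ is nearly coherent with $\mathcal U'$.*
3. *If $\mathcal U$ is meshed and $\mathcal U'$ keeps finite witnesses, then $\mathcal U'$ is meshed.*

*Proof.* Given $f\in V'$, take a growing $g\in V$ with $Z=\tau(f,g)\in\mathcal U'$. For $z\in Z$,
$$f(z)\le g(z),\qquad\text{and}\qquad g(x)<z\ \Rightarrow\ f(x)<z.$$
Thus $Z\cap f(x)\subseteq g(x)+1$, which transfers rapidity. The first inequality transfers the Q-point property. If $A,B$ are $g$-apart, then $A\cap Z$ and $B$ are $f$-apart, which gives (2). For (3), let $h\in V$ witness meshedness for $g$. For each $A\in\mathcal U'$, the set $A\cap Z$ contains an edge at scale $(g,h)$, and this is an edge at scale $(f,h)$. ∎

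**Theorem B.** *Assume CH. Let $d\ge1$, and let $\mathcal U_1,\dots,\mathcal U_d,\mathcal W$ be P-points, no two nearly coherent. There is a proper $\aleph_2$-c.c. extension in which $\mathfrak d=\mathfrak c=\aleph_2$ and:*

1. *each $\mathcal U_i$ extends to a tame P-point $\mathcal U_i'$ that keeps finite witnesses;*
2. *$\mathcal W$ generates an ultrafilter $\mathcal W'$;*
3. *every ultrafilter is nearly coherent with one of $\mathcal U'_1,\dots,\mathcal U'_d,\mathcal W'$.*

*Proof of Theorem A from Theorem B.* By Proposition 2.3, take $k+1$ selective ultrafilters, one of which will be $\mathcal W$, and $l$ rapid meshed P-points. Theorem B and Lemmas 3.1 and 2.2 give the number of classes and items 1 and 2. If a rapid ultrafilter were nearly coherent with $\mathcal W'$, their common finite-to-one image would be rapid and generated by $\aleph_1$ sets. This contradicts $\mathfrak d=\aleph_2$. ∎

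The rest of the paper proves Theorem B.

## 4. Marked forcing

Fix a partition $C_1,\dots,C_d$ of $\omega$ with $C_i\in\mathcal U_i$. A filter $F$ is *admissible* if it is a P-filter and each $F\cup\{C_i\}$ generates an ultrafilter $F(i)$. The $F(i)$ are then P-points with intersection $F$. A family of finite sets is *$F$-rich* if it contains all finite subsets of some member of $F$. The letter $e$ always denotes a finite subset of $\omega$.

If $\mathbb B$ is a complete subalgebra of a complete Boolean algebra $\mathbb B'$, let $\pi(b)$ be the least element of $\mathbb B$ above $b\in\mathbb B'$. The map $\pi$ preserves suprema. For generic $G\subseteq\mathbb B$, we have $\pi(b)\in G$ iff $b$ lies in some generic filter on $\mathbb B'$ extending $G$. Statements about generic filters abbreviate forcing statements in the usual way.

A *suitable model* is a countable $M\prec H(\theta)$, for a fixed large $\theta$, containing the forcings and filters under discussion. If $G$ is $M$-generic, then $M[G]\prec H(\theta)^{V[G]}$ and $M[G]\cap V=M$.

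A *stage* is a pair $(\mathbb B,\dot F)$ such that the complete Boolean algebra $\mathbb B$ forces: $\dot F$ is admissible, and for every $f$ there is $g\in V$ with $\tau(f,g)\in\dot F$. Write $(\mathbb B,\dot F)\sqsubseteq(\mathbb B',\dot F')$ if $\mathbb B$ is a complete subalgebra of $\mathbb B'$, $\dot F\subseteq\dot F'$ is forced, and the following holds.

> **Descent.** Let $(v_e)_e\in V$ be a family in $\mathbb B'$, let $G'\subseteq\mathbb B'$ be generic, and put $G=G'\cap\mathbb B$. If $\{e:v_e\in G'\}$ is $F'$-rich, then $\{e:\pi(v_e)\in G\}$ is $F$-rich.

The relation $\sqsubseteq$ is transitive.

For the rest of this section, fix stages $(\mathbb B_0,\dot F_0)\sqsubseteq(\mathbb B_1,\dot F_1)\sqsubseteq\cdots$. Let $P$ be a poset such that the $\mathbb B_n$ are complete subalgebras of $\mathrm{RO}(P)$, with projections $\pi_n$. Suppose each $p\in P$ comes with a name $\dot Z_p$ for a subset of $\omega$, its set of *marks*. Put $P/G_n=\{p:\pi_n(p)\in G_n\}$. The symbol $\Vdash$ refers to $P$ over $V$.

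A *test* is a map $\Phi\in V$ assigning a sentence $\Phi(e)$ of the forcing language to each $e$. A condition $r\in P/G_n$ *passes $\Phi$ over $G_n$* if
$$\{e:\ \text{some }r'\le r\text{ in }P/G_n\text{ forces }e\subseteq\dot Z_r\text{ and }\Phi(e)\}$$
is $F_n$-rich. For a name $\dot X$, an *$\dot X$-comb below $r$* in $V[G_n]$ consists of $A\in F_n$, an infinite $K\subseteq\omega$, and conditions $r_k\le r$ in $P/G_n$, for $k\in K$, with
$$r_k\Vdash A\cap k\subseteq\dot Z_r\cap\dot X.$$
Such a comb exists iff $r$ passes the test "$e\subseteq\dot X$".

We call $P$ *marked* if the following hold.

* **(M1)** If $p'\le p$, then $p'\Vdash\dot Z_{p'}\setminus N\subseteq\dot Z_p$ for some $N<\omega$.
* **(M2)** For all $n$ and $G_n$, every $r\in P/G_n$ passes the trivially true test over $G_n$.
* **(M3)** For each $p$ and each $\mathbb B_n$-name $\dot E$ for a member of $\dot F_n$, some $p'\le p$ forces $\dot Z_{p'}\subseteq\dot E$.
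* **(M4)** Let $M$ be suitable, $p\in P\cap M$, and $\dot X$ a name, not necessarily in $M$. Suppose $M[G_n]$ contains an $\dot X$-comb below $r$ whenever $n<\omega$, $G_n$ is $M$-generic, and $r\le p$ lies in $M\cap(P/G_n)$. Then some $M$-generic $q\le p$ forces $\dot Z_q\subseteq\dot X$, and forces $\dot Z_q\subseteq^*\dot Z_r$ for all $r\in\dot G\cap M$.

The next two lemmas use only (M1) and (M2). The first is the usual P-filter game argument; see [10].

**Lemma 4.1.** *Let $r\in P/G_n$, and let $(D_k)_k\in V$ be dense open subsets of $P$. In $V[G_n]$ there are $A\in F_n$ and $r\ge r_0\ge r_1\ge\cdots$ in $P/G_n$ with $r_k\in D_k$ and $r_k\Vdash A\cap k\subseteq\dot Z_r$.*

*Proof.* Assume the $D_k$ decrease, and work in $P/G_n$ below $r$. By (M1) and (M2), each $s$ has a set $A_s\in F_n$ such that, for each $e\subseteq A_s$ and each $j$, some extension of $s$ in $D_j$ forces $e\subseteq\dot Z_r$. Let $H\ni r$ be a countable set closed under chosen such extensions. Take $A^*\in F_n$ and numbers $N(s)$ with $A^*\setminus N(s)\subseteq A_s$ for $s\in H$.

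Put $H_0=\{r\}$. Given the finite set $H_j$, choose $n_j\ge\max N[H_j]$ larger than all earlier $n_i$. Form $H_{j+1}$ by adding to $H_j$, for each $s\in H_j$, an extension $s[j]\in H\cap D_j$ forcing $A^*\cap[N(s),n_j)\subseteq\dot Z_r$.

For some residue class $J=\{j_0<j_1<\cdots\}$ modulo $d+1$, the set $I=\bigcup_{j\in J}[n_j,n_{j+1})$ lies in no $F_n(i)$. Put $A=A^*\setminus(n_0\cup I)$, $r_0=r[j_0]$, and $r_{k+1}=r_k[j_{k+1}]$. Since $N(r_k)\le n_{j_k+1}$, induction shows that $r_k$ forces $A\cap n_{j_k}\subseteq\dot Z_r$. ∎

**Lemma 4.2.** *Let $\mathcal T_0,\mathcal T_1\in V$ be sets of tests. Suppose that, for all $n$ and $G_n$, every $r\in P/G_n$ passes some test in $\mathcal T_0\cup\mathcal T_1$ over $G_n$. Then for each $p$ there are $p'\le p$ and $\varepsilon<2$ such that, for all $n$ and $G_n$, every $r\le p'$ in $P/G_n$ passes some test in $\mathcal T_\varepsilon$ over $G_n$.*

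*Proof.* By (M1), a condition passes every test that a stronger condition passes. By descent, a test passed over $G_l$ is passed over $G_l\cap\mathbb B_n$ for $n\le l$.

If $p'=p$ and $\varepsilon=0$ fail, there are $s\le p$, $n$, and a nonzero $c\le\pi_n(s)$ in $\mathbb B_n$ forcing that $s$ passes no test in $\mathcal T_0$. Take $p'\le s$ below $c$. Let $r\le p'$ lie in $P/G_j$. Extend $G_j$ to some $G_l$ with $l\ge n,j$ and $r\in P/G_l$. Then $c\in G_l$, so $r$ passes no test in $\mathcal T_0$ over $G_l$. It therefore passes a test in $\mathcal T_1$ over $G_l$, and hence over $G_j$. ∎

**Proposition 4.3.** *Let $P$ be marked, and let $\dot F$ be generated by the cofinite sets and the $\dot Z_p$ for $p\in\dot G$. Then $P$ is proper, and $(\mathrm{RO}(P),\dot F)$ is a stage $\sqsubseteq$-above every $(\mathbb B_n,\dot F_n)$.*

*Proof.* By (M1), the sets $Z_p$ for $p\in G$ are $\subseteq^*$-directed. By (M1), (M2) and genericity, each meets every $C_i$ infinitely. By (M3), $F_n\subseteq F$.

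*Descent.* Suppose $\{e:v_e\in G\}$ is $F$-rich. By (M1), there are $p\in G$ and $N$ such that $p$ forces $v_e\in\dot G$ for all $e\subseteq\dot Z_p\setminus N$. Any extension of $p$ forcing $e\subseteq\dot Z_p\setminus N$ lies below $v_e$. Now apply (M2) to $p$.

*Properness and the P-filter property.* Apply (M4) with $\dot X=\omega$; its hypothesis holds by (M2) and elementarity. The resulting $q$ is $M$-generic. So it forces that every member of $F\cap M[G]$ almost contains some $Z_r$ with $r\in G\cap M$, and hence almost contains $Z_q$.

*The $F(i)$ are ultrafilters.* Given a name $\dot Y$ for a subset of $\omega$, write $\dot Y^0=\dot Y$ and $\dot Y^1=\omega\setminus\dot Y$. Let $\mathcal T_\varepsilon$ consist of the test "$e\cap C_i\subseteq\dot Y^\varepsilon$". Apply Lemma 4.1 with $r_k$ deciding $\dot Y\cap k$. The decisions form a set in $V[G_n]$, and either it or its complement lies in $F_n(i)$. This verifies the hypothesis of Lemma 4.2. Below the resulting $p'$, apply (M4) with $\dot X=\dot Y^\varepsilon\cup(\omega\setminus C_i)\in M$. We obtain a condition forcing $\dot X\in\dot F$.

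*Tameness.* Let $p,\dot f\in M$, and let $g$ eventually dominate $M\cap\omega^\omega$. It suffices to verify the hypothesis of (M4) for $\dot X=\tau(\dot f,g)$. In $M[G_n]$, apply Lemma 4.1 with $r_k$ deciding $\dot f{\restriction}k$, and let $f^*$ be the union of the decisions. By elementarity, some $g_0\in M$ has $\tau(f^*,g_0)\in F_n$. Since $\tau(g_0,g)$ is cofinite, the set
$$A'=A\cap\tau(f^*,g_0)\cap\tau(g_0,g)$$
lies in $F_n\cap M[G_n]$. Finally, $r_k$ forces $A'\cap k\subseteq\tau(\dot f,g)$. ∎

## 5. The successor step

Let $F$ be admissible. In this section all $\mathbb B_n$ are trivial and $F_n=F$.

A condition of $Q(F)$ is a pair $p=(T_p,z_p)$ such that:

* $T_p$ is a nonempty tree of finite strictly increasing sequences of natural numbers, in which every node extends to a *splitting* node, meaning one with infinitely many immediate successors;
* $z_p:T_p\to\mathcal P(\omega)$ is monotone;
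* (*promise*) for each $t\in T_p$, the family $\{e:e\subseteq z_p(t')\text{ for some }t'\supseteq t\text{ in }T_p\}$ is $F$-rich.

Put $p'\le p$ if $T_{p'}\subseteq T_p$ and there is $N$ with $z_{p'}(t)\setminus N\subseteq z_p(t)$ for all $t\in T_{p'}$.

For $t\in T_p$, let $p{\restriction}t$ be the restriction of $p$ to the nodes comparable with $t$. This is a condition. As for Miller forcing, the generic filter determines an unbounded real $m$, and $p{\restriction}t\in G$ iff $p\in G$ and $t\subset m$. Put $Z_p=\bigcup\{z_p(t):t\in T_p,\ t\subset m\}$. Then (M1) and (M2) are immediate. For (M3), replace $z_p(t)$ by $z_p(t)\cap E$.

**Lemma 5.1.** *$Q(F)$ satisfies (M4). Moreover, $q$ can be chosen so that every node of $T_q$ extends to a splitting node $s$ with the following property: for every dense open $D\in M$, all but finitely many of the conditions $q{\restriction}(s^\frown j)$ lie in $D$.*

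*Proof.* Let $D_0\supseteq D_1\supseteq\cdots$ be dense open sets in $M$ such that every dense open set in $M$ contains one of them. We build a tree of conditions in $M$, called *states*. The only state of level $0$ is $p$.

Let $r$ be a state of level $n$, and take an $\dot X$-comb $(A,(r_k)_{k\in K})\in M$ below it. Choose distinct branches $x_k$ of the trees $T_{r_k}$. Shrink $K$ so that their ranges converge in $\mathcal P(\omega)$ to a set different from all of them. Take $t_k\subset x_k$, of length at least $k$, that is not an initial segment of any other $x_j$. Extend $t_k$ to a splitting node $s_k$ of $T_{r_k}$ with $A\cap k\subseteq z_r(s_k)$.

The $s_k$ are pairwise incomparable. The tree they generate has at most one infinite branch, namely the limit of the $x_k$. Call the $s_k$ *exits* of level $n$, and put
$$e(s_k)=A\cap k\cap\bigcap\{z_{r'}(s_k):r'\text{ is }r\text{ or an ancestor of }r\}.$$
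Then $e(s_k)\supseteq(A\cap k)\setminus N$ for some $N$ independent of $k$. For each $s_k^\frown j\in T_{r_k}$, choose a child state $r_{k,j}\le r_k{\restriction}(s_k^\frown j)$ in $M\cap D_{\max(n,j)}$.

Let $T_q$ be the tree generated by all exits, and put $z_q(t)=\bigcup\{e(s):s\subseteq t\text{ is an exit}\}$. Every exit splits in $T_q$. Every node lies below all exits of some state, and the set $A\setminus N$ of that state witnesses the promise. So $q$ is a condition, and $q\le p$.

Also $q{\restriction}(s_k^\frown j)\le r_{k,j}$. Indeed, the exits above this node descend from $r_{k,j}$, and the exits below it contribute only finitely many marks. This gives the last assertion of the lemma.

By induction on $n$, all but countably many branches of $T_q$ pass through an exit of level $n$. Every condition has uncountably many branches. So $q$ forces that $m$ passes through exits of all levels, and that the corresponding states lie in $G$. Thus $q$ is $M$-generic and forces $Z_q\subseteq X$. Finally, if $r\in G\cap M$, some state in $G$ lies in the dense open set of conditions below or incompatible with $r$. That state is below $r$, so $Z_q\subseteq^*Z_r$. ∎

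**Lemma 5.2.** *Let $\mathcal R$ be an ultrafilter not nearly coherent with any $F(i)$. Let $X^*\in\mathcal R$, $p\in Q(F)$, and let $\dot Y$ be a name. Suppose that for every $t\in T_p$ there are $t^*\supseteq t$ and $N(t)$ such that, for every $l$, infinitely many immediate successors $u$ of $t^*$ in $T_p$ satisfy*
$$p{\restriction}u\Vdash X^*\cap[N(t),l)\subseteq\dot Y.$$
*Then some $q\le p$ forces $X\subseteq\dot Y$ for some $X\in\mathcal R$.*

*Proof.* Let $\iota(t,l)$ be such a successor $u$ with last entry at least $l$. Let $A^*\in F$ be a pseudo-intersection of witnesses to the promises of $p$. After enlarging $N(t)$, we can choose nodes $\mu(t,l)\supseteq t$ of $T_p$ with $A^*\cap[N(t),l)\subseteq z_p(\mu(t,l))$.

Define finite sets $H_j$ and an increasing sequence $(n_j)$ by
$$H_0=\{\emptyset\},\qquad n_j\ge\max N[H_j],\qquad H_{j+1}=H_j\cup\{\iota(t,n_j),\mu(t,n_j):t\in H_j\}.$$
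Put $I_j=[n_j,n_{j+1})$. By Lemma 2.1, there are $X\in\mathcal R$ and $A\in F$, with $X\subseteq X^*\setminus n_0$ and $A\subseteq A^*$, that never meet equal or adjacent intervals $I_j$.

A *position* is a pair $(t,i)$ with $t\in H_i$. For each $j\ge i$ we allow two moves from it:

* a *jump* to $(\iota(t,n_j),j+1)$, provided $X\cap I_j=\emptyset$;
* a *marking move* to $(\mu(t,n_j),j+1)$, provided $X\cap[n_i,n_{j+1})=\emptyset$.

Since $N(t)\le n_i$, induction shows that each position reachable from $(\emptyset,0)$ satisfies
$$p{\restriction}t\Vdash X\cap n_i\subseteq\dot Y.\tag{1}$$
Let $T$ be the tree generated by the nodes of reachable positions, and put $q=(T,z_p{\restriction}T)$. Infinitely many jumps are available from each reachable position $(t,i)$, so $t^*$ splits in $T$.

To check the promise, start at a reachable $(t,i)$. List as $j_0<j_1<\cdots$ the indices $j\ge i$ for which $I_j$ misses $X\cup A$; there are infinitely many. Each run of intervals between consecutive $j_k$ misses $X$ or misses $A$. First jump using $j_0$. Then use $j_1,j_2,\dots$ in turn, making a marking move if the preceding run misses $X$ and a jump otherwise. The marks along this path cover $A\setminus n_{j_0+1}$. So $q$ is a condition.

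Fix $x\in X$. Only finitely many positions have $n_i\le x$. Each of them allows finitely many marking moves, and all its jumps lead to nodes of the same length. So there is a bound $L$ on the lengths of nodes reached from these positions in one move. Every node of $T$ longer than $L$ therefore extends the node of a reachable position with $n_i>x$. By (1), $q\Vdash x\in\dot Y$. ∎

**Corollary 5.3.** *Let $\mathcal R$ be an ultrafilter not nearly coherent with any $F(i)$.*

1. *If $\mathcal R$ is a P-point, it generates an ultrafilter after forcing with $Q(F)$.*
2. *Let $f_m(x)=|\{n:m(n)\le x\}|$. For each infinite $E\subseteq\omega$ in the ground model, it is forced that $f_m[X]\subseteq f_m[E]$ for some $X\in\mathcal R$.*

*Proof.* (1) Given $p$ and a name $\dot Y$ for a subset of $\omega$, take $q$ from Lemma 5.1 with $\dot Y\in M$ and $\dot X=\omega$. For each node $s$ as in that lemma, compactness gives a set $Y_s$ such that, for every $l$, infinitely many $q{\restriction}(s^\frown j)$ force $\dot Y\cap l=Y_s\cap l$. After restricting $q$ to a node and complementing $\dot Y$ if necessary, every node extends to an $s$ with $Y_s\in\mathcal R$. Apply Lemma 5.2 to a pseudo-intersection $X^*\in\mathcal R$ of these sets $Y_s$.

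(2) Apply Lemma 5.2 below any condition, with $X^*=\omega$ and $\dot Y=f_m^{-1}[f_m[E]]$. Let $t^*\supseteq t$ be splitting, and take $N(t)\in E$ above its entries. If $j\ge l$, the node $t^{*\frown}j$ makes $f_m$ constant on $[N(t),l)$. ∎

## 6. Limits of countable cofinality

Assume CH. Let $(\mathbb B_n,\dot F_n)_{n<\omega}$ be a $\sqsubseteq$-chain of stages with $\mathbb B_0$ trivial. For a suitable $M$, let $\gamma_n\in\mathbb B_n$ be the Boolean value of "$\dot G_n$ is $M$-generic". Assume for all $n$:

* **(L1)** $\mathbb B_{n+1}/\dot G_n$ is forced to be atomless.
* **(L2)** $\pi_n(b\wedge\gamma_{n+1})=\pi_n(b)\wedge\gamma_n$ for every suitable $M$ and $b\in M\cap\mathbb B_{n+1}$.
* **(L3)** $\mathbb B_n$ has a dense subset $\Delta_n$ of size at most $\aleph_1$, and forces that $\mathcal W$ generates an ultrafilter.

We fix the $\Delta_n$ and require suitable models to contain them as elements. By (L2), each $\mathbb B_n$ is proper, so $\mathcal W$ generates a P-point in $V[G_n]$.

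A *thread* is a sequence of nonzero $b_n\in\mathbb B_n$ with $\pi_n(b_{n+1})=b_n$. A condition $p\in P$ consists of a thread $(b_n^p)$ and nice $\mathbb B_n$-names $\dot z^p_n$ for subsets of $\omega$, forced to increase with $n$. For every $n$ it must satisfy the *promise at $n$*:
$$b^p_n\text{ forces that }\{e:\ \exists l\ge n\ \ \pi_n(b^p_l\wedge\|e\subseteq\dot z^p_l\|)\in\dot G_n\}\text{ is }\dot F_n\text{-rich}.$$
By descent, the promise at $n$ implies the promises at all smaller indices. Every thread becomes a condition on putting $\dot z_n=\omega$.

Put $p'\le p$ if $b^{p'}_n\le b^p_n$ for all $n$, and there is $N$ such that $b^{p'}_l$ forces $\dot z^{p'}_l\setminus N\subseteq\dot z^p_l$ for all $l\ge N$.

For nonzero $c\le b^p_n$ in $\mathbb B_n$, define $p|c$ by keeping the names and using the thread $\pi_l(c)$ for $l\le n$ and $c\wedge b^p_l$ for $l\ge n$. The promises at $l\ge n$ are inherited, so $p|c$ is a condition. Hence $p\mapsto b^p_n$ is a projection. We may therefore regard the $\mathbb B_n$ as complete subalgebras of $\mathrm{RO}(P)$, with $\pi_n(p)=b^p_n$ and $p|c=p\wedge c$.

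Put $\dot Z_p=\bigcup_l\dot z^p_l$. The order gives (M1), and the promises give (M2). For (M3), use the names $\dot z^p_l\cap\dot E$ for $l\ge n$ and $\emptyset$ for $l<n$.

Call a comb below $r$ *explicit* if for each $k\in K$ there is $l$ such that $b^{r_k}_l$ forces $A\cap k\subseteq\dot z^r_l$. Every comb can be made explicit by passing to suitable conditions $r_k|c\in P/G_n$. Explicitness persists when the $r_k$ are strengthened within $P/G_n$.

**Lemma 6.1.** *Let $M$ be suitable, $\dot X$ a name, $\mathcal G_n\subseteq P\cap M$ for $n\ge n_0$, and $p\in\mathcal G_{n_0}$. Suppose that whenever $r\in\mathcal G_n$ and $b^r_n\wedge\gamma_n\in G_n$, the model $M[G_n]$ contains an explicit $\dot X$-comb below $r$ whose conditions lie in $\mathcal G_{n+1}$. Then there is $q\le p$ such that:*

1. *$b^q_{n_0}=b^p_{n_0}\wedge\gamma_{n_0}$;*
2. *$q$ forces $Z_q\subseteq X$, and forces that for each $n\ge n_0$ some $r\in\mathcal G_n\cap G$ has $Z_q\subseteq^*Z_r$;*
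3. *for $l\ge n_0$, we have $b^q_l\le\gamma_l$, and $b^q_l$ and all $\|i\in\dot z^q_l\|$ lie in the $\sigma$-subalgebra generated by $M\cap\mathbb B_l$.*

*Proof.* In an atomless Boolean algebra, every sequence of nonzero elements has a subsequence with a pairwise disjoint nonzero refinement. To see this, split the first element into two nonzero pieces. For one piece, infinitely many later elements are not below it. Keep that piece, subtract it from those elements, and repeat.

An *option* for $r\in\mathcal G_n$ in $V[G_n]$ is an explicit $\dot X$-comb $(A,(r_k)_{k\in K})$ below $r$ with conditions in $\mathcal G_{n+1}$, together with elements $c_k\le b^{r_k}_{n+1}$ of $\mathbb B_{n+1}$ that are nonzero and pairwise disjoint modulo $G_n$. By (L1) and the previous paragraph, $M[G_n]$ contains an option for $r$ whenever $b^r_n\wedge\gamma_n\in G_n$.

*The run.* Fix in $V$ an enumeration of $M$. Increasing generic filters $G_n$ determine the following run. Put $r^{n_0}=p$, provided $b^p_{n_0}\wedge\gamma_{n_0}\in G_{n_0}$. If $r^n$ is defined, take the first $\mathbb B_n$-name in $M$ whose value is an option for $r^n$. If $c_k\wedge\gamma_{n+1}\in G_{n+1}$ for some $k\in K$, necessarily unique, put
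$$r^{n+1}=r_k,\qquad e_n=A\cap k.$$
Otherwise the run stops. Whenever $r^n$ is defined, $b^{r^n}_n\wedge\gamma_n\in G_n$.

For $n\ge n_0$, let $b^q_n=\|r^n\text{ is defined}\|\in\mathbb B_n$, and take projections for $n<n_0$. Then (1) holds, and $b^q_{n_0}\ne0$ by properness. Suppose $b^q_n\in G_n$. Each $c_k$ lies in $M$, so (L2) gives $\pi_n(c_k\wedge\gamma_{n+1})\in G_n$. Thus *every* $k\in K$ is chosen by some $G_{n+1}\supseteq G_n$. In particular, $(b^q_n)$ is a thread.

Let $z^q_l$ be the set of all $i$ such that, for some $n<l$, the set $e_n$ is defined, $i\in e_n$, and $i\in z^{r^j}_l$ for all $n_0\le j\le n$. These sets increase with $l$.

*The promise.* Let $n\ge n_0$ and $b^q_n\in G_n$. Let $N$ witness $r^n\le r^j$ for all $n_0\le j\le n$. Given $k\in K$, use explicitness to find $l>\max(n,N)$ such that $b^{r_k}_l$ forces $A\cap k\subseteq\dot z^{r^n}_l$. Extend $G_n$ to a $G_{n+1}$ that chooses $k$, and then to a $G_l$ containing $b^q_l$. Since $r^l\le r_k\le r^n$, both $b^{r_k}_l$ and $b^{r^n}_l$ lie in $G_l$. Hence $(A\cap k)\setminus N\subseteq z^q_l$. So $A\setminus N$ witnesses the promise at $n$. Thus $q\in P$, and clearly $q\le p$.

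*Item 2.* Let $q\in G$, so that the run is infinite. Given $n\ge n_0$, choose $a\le b^q_n$ in $G_n$ deciding the run up to $r^n$. Then $q|a\le r^n$: the threads compare because $r^l\le r^n$ for $l\ge n$, and the only exceptional marks lie in the finite set $\bigcup_{j<n}e_j$. Hence $r^n\in G$ and $Z_q\subseteq^*Z_{r^n}$. Also $Z_q\subseteq\bigcup_ne_n\subseteq X$, since $r^{n+1}$ forces $e_n\subseteq\dot X$.

*Item 3.* Consider the assertion that a given name in $M$ evaluates to an option for a given $r$. It is the conjunction of a statement with parameters in $M$ and the statement that each $(r_k,A\cap k)$, $k\in K$, lies in the countable set
$$\{(r',e):r'\in\mathcal G_{n+1},\ r'\Vdash e\subseteq\dot X\}\subseteq M.$$
Its Boolean value is therefore a countable Boolean combination of elements of $M\cap\mathbb B_n$, and so is $\gamma_n$. There are only countably many possible finite runs, so (3) follows by induction. ∎

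**Proposition 6.2.** *$P$ is marked. Moreover:*

1. *$\pi_n(b\wedge\gamma)=\pi_n(b)\wedge\gamma_n$ for every suitable $M$ and $b\in M\cap\mathrm{RO}(P)$, where $\gamma=\|\dot G\text{ is }M\text{-generic}\|$;*
2. *$\mathrm{RO}(P)$ has a dense subset of size at most $\aleph_1$;*
3. *$P$ forces that $\mathcal W$ generates an ultrafilter.*

*Proof.* Assume the hypothesis of (M4), and list the dense open sets in $M$ as $D_j$. For any $n_0$, put $\mathcal G_{n_0}=\{p\}$ and $\mathcal G_{n_0+j+1}=\{r\in M\cap D_j:r\le p\}$. Inside $M[G_n]$, a comb can be made explicit and strengthened into $D_j$. So Lemma 6.1 gives an $M$-generic $q\le p$ forcing $Z_q\subseteq X$. As in Lemma 5.1, it forces $Z_q\subseteq^*Z_r$ for all $r\in G\cap M$. This proves (M4).

(1) The inequality $\le$ follows from $\gamma\le\gamma_n$. Suppose $\pi_n(b)\wedge\gamma_n\in G_n$. By elementarity, there is $p\in M\cap(P/G_n)$ below $b$. The construction above, with $n_0=n$ and $\dot X=\omega$, gives $q\le b\wedge\gamma$ with $\pi_n(q)\in G_n$.

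(2) Let $\Sigma_l$ be the $\sigma$-subalgebra of $\mathbb B_l$ generated by $\Delta_l$. By CH, $|\Sigma_l|\le\aleph_1$. For suitable $M$ we have $\gamma_l\in\Sigma_l$, and for $b\in M\cap\mathbb B_l$,
$$\gamma_l\wedge b=\gamma_l\wedge\bigvee\{a\in\Delta_l\cap M:a\le b\}\in\Sigma_l.$$
By Lemma 6.1(3) with $n_0=0$, densely many $q$ have all $b^q_l$ and all $b^q_l\wedge\|i\in\dot z^q_l\|$ in $\Sigma_l$. These countably many values determine $q$ up to equivalence.

(3) We adapt the diagonalization used to preserve P-points in [3]. Let $\dot Y$ name a subset of $\omega$. For $E\in\mathcal W$, let $\Phi_{\varepsilon,E}(e)$ say "$E\cap\max e\subseteq\dot Y^\varepsilon$", where $\max\emptyset=0$. Put $\mathcal T_\varepsilon=\{\Phi_{\varepsilon,E}:E\in\mathcal W\}$. Lemma 4.1, with $r_k$ deciding $\dot Y\cap k$, together with (L3) verifies the hypothesis of Lemma 4.2. By symmetry, we may work below a condition $p$ satisfying its conclusion with $\varepsilon=0$.

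Say that $E\in\mathcal W$ *serves $r$ at $n$* if $b^r_n$ forces that $r$ passes $\Phi_{0,E}$ over $\dot G_n$. Two facts follow directly.

(a) If $r\le p$ lies in $P/G_n$, then for some $c\in G_n$ some $E$ serves $r|c$ at $n$.

(b) If $E$ serves $r$ at $n$ and $r\Vdash e\subseteq\dot Y$, then $E\cup e$ serves $r$ at $n$.

Let $E^*$ serve $p$ at $0$, and let $M$ be suitable with $p,\dot Y,E^*\in M$. Choose a pseudo-intersection $X\in\mathcal W$ of $\mathcal W\cap M$ with $X\subseteq E^*$. Let $\mathcal G_n$ consist of those $r\le p$ in $M$ that force $X\cap n\subseteq\dot Y$ and are served at $n$ by some $E\in M$ with $X\subseteq E$. Then $p\in\mathcal G_0$. We verify the hypothesis of Lemma 6.1 for $\omega$-combs.

Let $r\in\mathcal G_n$, witnessed by $E$, and let $b^r_n\wedge\gamma_n\in G_n$. Work in $M[G_n]$. There is an explicit comb $(A,(r_k)_{k<\omega})$ below $r$ with $r_k\Vdash E\cap k\subseteq\dot Y$. Apply (a) to a $G_{n+1}\supseteq G_n$ with $r_k\in P/G_{n+1}$. This lets us strengthen $r_k$ within $P/G_n$ so that some $E_k$ serves it at $n+1$. By (b), we may assume $E\cap k\subseteq E_k$.

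Take a pseudo-intersection $E''\in\mathcal W$ of the $E_k$, and $k_0<k_1<\cdots$ with $E''\setminus k_{j+1}\subseteq E_{k_j}$. Some $E'\subseteq E''$ in $\mathcal W$ misses $[k_j,k_{j+1})$ for all $j$ of one parity. Let $K$ consist of the corresponding $k_j$. Then $E'\setminus k\subseteq E_k$ for $k\in K$.

All these choices were made in $M[G_n]$. So $E'$ and each $E_k$ lie in $M$, and $X\subseteq^*E'$. For all sufficiently large $k\in K$,
$$X\cap k\subseteq E\cap k\subseteq E_k,\qquad X\setminus k\subseteq E_k,\qquad r_k\Vdash X\cap(n+1)\subseteq\dot Y.$$
Thus a tail of $K$ gives the required comb in $M[G_n]$. Lemma 6.1 yields $q\le p$ forcing that $G$ meets every $\mathcal G_n$. Hence $q\Vdash X\subseteq\dot Y$. ∎

## 7. Proof of Theorem B

We construct a $\sqsubseteq$-chain of stages $(\mathbb B_\alpha,\dot F_\alpha)_{\alpha\le\omega_2}$. We start with $\mathbb B_0$ trivial and $F_0=\bigcap_i\mathcal U_i$. With $\gamma_\alpha$ defined as before, we maintain:

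* **(I1)** $\pi_\alpha(b\wedge\gamma_\beta)=\pi_\alpha(b)\wedge\gamma_\alpha$ whenever $\alpha<\beta$ and the suitable model $M$ contains $\alpha$, $\beta$, $b\in\mathbb B_\beta$ and the construction up to $\beta$.
* **(I2)** $\mathbb B_\beta$ forces that $\mathcal W$ generates an ultrafilter.
* **(I3)** For $\beta<\omega_2$, $\mathbb B_\beta$ has a dense subset of size at most $\aleph_1$.

By (I1) with $\alpha=0$, each $\mathbb B_\beta$ is proper. With (I3), this gives CH in $V[G_\beta]$ for $\beta<\omega_2$.

**Successors.** Let $\mathbb B_{\alpha+1}=\mathrm{RO}(\mathbb B_\alpha*Q(\dot F_\alpha))$. Proposition 4.3, applied over $V[G_\alpha]$, supplies $F_{\alpha+1}$ and descent. It also shows that the iterand is proper, which gives (I1). Tameness over $V$ follows from $\tau(f,g)\cap\tau(g,h)\subseteq\tau(f,h)$.

By Lemma 3.1(2), the P-point generated by $\mathcal W$ in $V[G_\alpha]$ is not nearly coherent with any $F_\alpha(i)$. So Corollary 5.3(1) gives (I2). The iterand has size $\aleph_1$, which gives (I3).

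**Countable cofinality.** Apply Section 6 along an increasing cofinal $\omega$-sequence starting at $0$. Condition (L1) holds because each successor step adds a new real. Propositions 4.3 and 6.2 give all the requirements.

**Uncountable cofinality.** Let $\mathbb B_\delta$ be the completion of $\mathbb D=\bigcup_{\alpha<\delta}\mathbb B_\alpha$, and put $F_\delta=\bigcup_{\alpha<\delta}F_\alpha$.

For (I1), let $c\le\pi_\alpha(b)\wedge\gamma_\alpha$ be a nonzero element of $\mathbb B_\alpha$. We must show $c\wedge b\wedge\gamma_\delta\ne0$. Take $\alpha=\beta_0<\beta_1<\cdots$ in $M$, cofinal in $\delta'=\sup(M\cap\delta)<\delta$. List the dense open subsets of $\mathbb B_\delta$ in $M$ as $D_n$, and enumerate $M$.

Define a run, starting with $a_0=b$ if $c\in G_\alpha$. Suppose $a_n\in M$ is defined and $\pi_{\beta_n}(a_n)\wedge\gamma_{\beta_n}\in G_{\beta_n}$. Take the first $a\le a_n$ in $M\cap D_n\cap\mathbb D$ with $\pi_{\beta_n}(a)\in G_{\beta_n}$; it exists by elementarity. Put $a_{n+1}=a$ if $\pi_{\beta_{n+1}}(a)\wedge\gamma_{\beta_{n+1}}\in G_{\beta_{n+1}}$, and stop otherwise.

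By (I1) below $\delta$, the values $\|a_n\text{ is defined}\|\in\mathbb B_{\beta_n}$ form a thread. Projecting it to the cofinal sequence used at stage $\delta'$ gives a condition there, and so a nonzero lower bound $q\in\mathbb B_{\delta'}$. Suppose $q\in G_\delta$. Each $a_n$ with $n\ge1$ lies in some $\mathbb B_{\beta_l}$ with $l\ge n$, and then $a_n\ge\pi_{\beta_l}(a_l)\in G_\delta$. Hence $q\le c\wedge b\wedge\gamma_\delta$.

If $G_\delta$ is $M$-generic, every real in $M[G_\delta]$ is computed from $G_\delta\cap M\cap\mathbb D\subseteq G_{\delta'}$. So every real of $V[G_\delta]$ appears at an earlier stage. It follows that $(\mathbb B_\delta,\dot F_\delta)$ is a stage and that (I2) holds. Property (I3) is clear.

For descent, suppose $A\in F_\delta$ witnesses that $\{e:v_e\in G_\delta\}$ is rich. For all sufficiently large $\beta<\delta$, we have $A\in F_\beta$, and some $b\in G_\beta$ forces that a $\mathbb B_\beta$-name $\dot A$ for $A$ is such a witness. For $e\subseteq A$, the element $b\wedge\|e\subseteq\dot A\|\in G_\beta$ lies below $v_e$. This gives descent to $\beta$, and hence to all earlier stages.

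**The final model.** We first check the $\aleph_2$-c.c. Let nonzero $a_\delta\in\bigcup_{\alpha<\omega_2}\mathbb B_\alpha$ be given for each $\delta<\omega_2$ of cofinality $\omega_1$. By (I3) and Fodor's lemma, there is one nonzero $c$ such that $c\in\mathbb B_\delta$ and $c\le\pi_\delta(a_\delta)$ for stationarily many $\delta$. Choose two of these, $\delta<\delta'$, with $a_\delta\in\mathbb B_{\delta'}$. Then $0\ne c\wedge a_\delta\le\pi_{\delta'}(a_{\delta'})$, so $a_\delta$ and $a_{\delta'}$ are compatible.

Let $G\subseteq\mathbb B_{\omega_2}$ be generic. Any $\aleph_1$ reals lie in an intermediate model, which satisfies CH, and the next step adds an unbounded real. So $\mathfrak d=\mathfrak c=\aleph_2$. Item 2 of Theorem B is (I2).

Put $\mathcal U'_i=F_{\omega_2}(i)$. This is a tame P-point extending $\mathcal U_i$. To see that it keeps finite witnesses, suppose every member of $\mathcal U_i$ contains a member of $\mathcal S\in V$, but some $b\in G$ forces that $\dot Y\in\mathcal U'_i$ contains none. Put $v_e=b\wedge\|e\cap C_i\subseteq\dot Y\|$. Then $\{e:v_e\in G\}$ is $F_{\omega_2}$-rich. By descent to stage $0$, there is $A\in F_0$ with $v_e\ne0$ for all $e\subseteq A$. Taking $e\in\mathcal S$ inside $A\cap C_i$ gives a contradiction. This proves item 1.

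For item 3, let $\mathcal R\in V[G]$ be an ultrafilter not nearly coherent with any $\mathcal U'_i$, and work below a condition forcing this. For $\beta<\omega_2$, fix $\mathbb B_\beta$-names $\dot X_{\beta,\xi}$ and $\dot g_{\beta,\xi}$, for $\xi<\omega_1$, enumerating $\mathcal P(\omega)$ and $\omega^\omega$ in $V[G_\beta]$. Choose nice names for $\dot g_{\beta,\xi}$-apart members of $\dot{\mathcal R}$ and each $\dot{\mathcal U}'_i$. By the chain condition, there is $\beta'<\omega_2$ such that these are $\mathbb B_{\beta'}$-names and all the values $\|\dot X_{\beta,\xi}\in\dot{\mathcal R}\|$ lie in $\mathbb B_{\beta'}$.

Take $\alpha<\omega_2$ of cofinality $\omega_1$ closed under $\beta\mapsto\beta'$. Then $\mathcal R\cap V[G_\alpha]$ belongs to $V[G_\alpha]$. There it is an ultrafilter, and by Lemma 2.1 it is not nearly coherent with any $F_\alpha(i)$.

Let $m$ be the real added at step $\alpha$. By Corollary 5.3(2), $f_m[E]\in f_m(\mathcal R)$ for every $E\in\mathcal W$. These sets generate the ultrafilter $f_m(\mathcal W')$, so $f_m(\mathcal R)=f_m(\mathcal W')$. Since $f_m$ is finite-to-one, this proves item 3. Theorems B and A follow. ∎
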